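\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Minimax Excess Risk Bounds for Multi-Distribution Learning with Symmetric Uncertainty Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study learning from $m$ distributions (groups) when the $m$ risks of a classifier are aggregated by their largest weighted average over an uncertainty set $Q$. For the worst-group risk, a class of VC dimension $d$ is known to require about $(d+m)/\varepsilon^2$ observations. Matching bounds have been missing for less conservative criteria, such as the average of the $r$ worst risks, rank-weighted risks and divergence balls. We determine the minimax excess risk, up to logarithmic factors, for every permutation invariant convex set $Q$, under both fixed and adaptive sampling. For the average of the $r$ worst risks the sample complexity is $(d+\min\{m,dm/r\})/\varepsilon^2$, and adaptive sampling helps only when $r<d$. For the same criterion with convex Lipschitz losses in $\R^p$ and $r\le m/4$ it is $(m/r)\min\{r,p,\varepsilon^{-2}\}/\varepsilon^2$, whereas the existing algorithms use about $m/\varepsilon^2$ observations for every $r$. The main tool is a one-sided multilevel estimator of sorted $l_1$-norms of the risk vector, which remains accurate when most groups are never sampled.
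\end{abstract}

\section{Introduction}
A single classifier often has to serve many populations, such as hospitals, demographic groups or the clients of a federated system. Its quality is then described by a vector of $m$ group risks, and the learner decides how many observations to collect from each group. The number of groups can be comparable to the total sample size $n$ or much larger. It is therefore important to know how the cost of learning depends on $m$.

This question is well understood when the goal is to minimize the largest group risk. The problem appears under the names collaborative learning \citep{blum2017}, agnostic federated learning \citep{mohri2019}, group distributionally robust optimization \citep{sagawa2020} and multi-distribution learning \citep{haghtalab2022}. For a class of VC dimension $d$ its sample complexity is $(d+m)/\varepsilon^2$ up to logarithmic factors. The lower bound is due to \citet{haghtalab2022}. The upper bound, posed as an open problem by \citet{awasthi2023}, was proved by \citet{zzhang2024} and, up to a subpolynomial factor, by \citet{peng2024}. Subsequent work studied the number of sampling rounds \citep{haghtalab2025} and bounded label noise \citep{hanashiro2026}.

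The largest risk, however, can be dictated by one atypical group. It is common to replace it by the average of the $r$ largest risks, that is, by the conditional value at risk (CVaR) over groups \citep{williamson2019}. More generally, one maximizes a weighted average of the risks over an uncertainty set $Q$ of weight vectors. \citet{soma2022} formulated this general problem and asked for algorithms and lower bounds for it. For convex Lipschitz losses they and \citet{lzhang2023} gave algorithms for the top-$r$ average that use about $m/\varepsilon^2$ observations, whatever the value of $r$. \citet{wang2023} treated such criteria by compositional optimization, and \citet{nguyen2024} improved the worst-group bound under a sparsity assumption. The matching lower bound of \citet{soma2022} covers only the case where $Q$ is the whole simplex. At the opposite extreme $Q$ is a single point and the sample complexity does not depend on $m$. As far as we know, the minimax rates between these extremes have remained open, even for the top-$r$ average.

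The difficulty is that the criterion is a nonsmooth function of expectations. In ordinary distributionally robust learning one reweights individual losses, which are observed exactly \citep{levy2020,duchi2021}. Here one reweights group risks, which are observed with noise. If groups are sampled at random, the criterion becomes a nested expectation, and the standard bound for the plug-in method is of order $d/\varepsilon^4$ \citep{hu2020}. Multilevel Monte Carlo \citep{giles2008} reduces the cost of one nested expectation with a fixed Lipschitz outer function to about $\varepsilon^{-2}$ \citep[see][]{giles2023}. It has been applied to CVaR at a fixed level by \citet{giles2019}, \citet{sinha2024} and \citet{liang2026}. To handle a general $Q$ we need the right dependence on the level, at all levels and for all classifiers at once.

In this paper we find the minimax rate for every convex $Q$ that is invariant under permutations of the groups. Let $\phi_k$ be the largest total weight that a vector in $Q$ can place on $k$ groups. We show that, up to logarithmic factors in $n$, the minimax excess risk is
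$$
\max_{s\le k\le m}\ \phi_k\min\left\{1,\sqrt{\frac{dm}{kn}}\right\},
$$
where $s=1$ if the sampling design is fixed in advance and $s=\min(d,m)$ if it is adaptive. The upper and lower bounds hold for each $Q$ and each VC class. The known worst-group rate is the case $\phi_k\equiv1$. We also find the minimax rate for the top-$r$ average in the convex setting of \citet{soma2022} and \citet{lzhang2023}, where their common bound turns out to be suboptimal for large $r$.

Section \ref{sec:model} describes the model. Section \ref{sec:main} introduces the estimators and states the upper and lower bounds, which are evaluated for several standard uncertainty sets in Section \ref{sec:examples}. Section \ref{sec:conclusion} discusses extensions and limitations. The proofs are collected in the Appendix.

\section{Multi-distribution learning with a symmetric uncertainty set}\label{sec:model}
Let $P_1,\ldots,P_m$ be unknown distributions of $Z=(X,Y)\in\mathcal X\times\{0,1\}$, and let $\cH$ be a class of binary classifiers of finite VC dimension $d\ge2$. With the loss $\ell(h,z)=I\{h(x)\ne y\}$, the risk vector $R(h)\in[0,1]^m$ has entries $R_i(h)=\E_{Z\sim P_i}\ell(h,Z)$. A randomized classifier is a distribution $\pi$ on classifiers, and $R(\pi)=\E_{h\sim\pi}R(h)$.

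Let $Q$ be a nonempty closed convex set of probability vectors in $\R^m$, invariant under permutations of the coordinates. We aim to minimize $\Phi(R(h))$, where
$$
\Phi(x)=\max_{q\in Q}\langle q,x\rangle .
$$

A learning rule selects at most $n$ groups, with repetitions allowed, and receives a fresh observation from each selected group. It then outputs a randomized classifier $\widehat\pi$, not necessarily supported on $\cH$. In a {\em fixed design} all groups are selected, possibly at random, before any observation is seen. In {\em on-demand sampling} each choice may depend on the previous observations. The minimax excess risks $\cE_{fix}(n)$ and $\cE_{dem}(n)$ are defined as
$$
\inf_{\widehat\pi}\ \sup_{P_1,\ldots,P_m}\left\{\E\,\Phi(R(\widehat\pi))-\inf_{h\in\cH}\Phi(R(h))\right\},
$$
where the infimum is taken over rules of the corresponding type.

Write $x_{(1)}\ge\ldots\ge x_{(m)}$ for the ordered entries of $x\in\R^m$ and define
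$$
T_k(x)=\frac1k\sum_{j=1}^kx_{(j)},\qquad \phi_k=\max_{q\in Q}\sum_{j=1}^kq_{(j)},\qquad k=1,\ldots,m.
$$
By symmetry, $\Phi(x)=\max_{q\in Q}\sum_jq_{(j)}x_{(j)}$. On nonnegative vectors $\Phi$ is thus a maximum of sorted $l_1$-norms \citep{bogdan2015}. We need the following elementary facts, the first of which is a finite version of the representation of \citet{kusuoka2001}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] There is a compact set $\cC$ of probability vectors in $\R^m$ such that $\Phi(x)=\max_{c\in\cC}\sum_kc_kT_k(x)$ for all $x$, and $c_1+\ldots+c_k\le\phi_k$ for all $c\in\cC$ and all $k$.
\item[(b)] The sequence $\phi_k$ is nondecreasing, $\phi_k/k$ is nonincreasing, and $\phi_m=1$.
\item[(c)] If $t\in\R$, $y\in[0,\infty)^m$ and $\cS$ is a set of $k$ groups, then $\Phi(t\one+y)\ge t+\phi_k\,k^{-1}\sum_{i\in\cS}y_i$.
\end{enumerate}
\end{lemma}

Throughout, $n\ge3$ and $\Lambda=\ln n$. The letters $C,C_0,C_1,\ldots$ denote absolute positive constants, and $C$ may change from line to line. As usual, we assume that suprema over $\cH$ and the selections of minimizers and subgradients below are measurable.

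\section{Main results}\label{sec:main}
The rates will be expressed through the functions
\begin{equation}\label{eq:psi}
\psi_s(N)=\max_{s\le k\le m}\ \phi_k\min\left\{1,\sqrt{\frac{dm}{kN}}\right\},\qquad 1\le s\le m,\quad N>0.
\end{equation}
In view of Lemma \ref{lem:basic}(a), we start by estimating all the averages $T_k(R(h))$.

\subsection{Uniform estimation of the top-$k$ risks}\label{subsec:estimation}
In this subsection $\cH$ may be any class of predictors and $\ell$ any loss with values in $[0,1]$, subject to the following condition.

\begin{assumption}\label{as:growth}
For some $d\ge1$, all $N\ge1$ and all $z_1,\ldots,z_N$, the set $\{(\ell(h,z_1),\ldots,\ell(h,z_N)):h\in\cH\}$ has at most $(eN)^d$ elements.
\end{assumption}
By Sauer's lemma this holds in the model of Section \ref{sec:model}. It also holds for any class with at most $e^d$ elements.

Let $I$ be a uniformly random group and let $\alpha=k/m$. The formula of \citet{rockafellar2000} reads
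\begin{equation}\label{eq:RU}
T_k(R(h))=\min_{t\in\R}\left\{t+\frac1\alpha\E(R_I(h)-t)_+\right\},
\end{equation}
and the minimum is attained at the $k$-th largest risk. A multilevel analysis that uses only the Lipschitz constant of the function under the expectation gives an error proportional to $1/\alpha$. We obtain $1/\sqrt\alpha$ by approximating $R_I(h)$ {\em from below} at every level. Groups whose risk is under the threshold $t$ then contribute almost no noise, even if most groups lie just under it.

For the design, put $J=\lceil2\Lambda\rceil$, $w_j=(2/3)^j$ for $j\ge0$, and
$$
b_j=\left\lceil\frac{36\Lambda}{w_{j-1}^2}\right\rceil,\qquad N_j=\left\lfloor\frac{n}{Jb_j}\right\rfloor,\qquad j=1,\ldots,J.
$$
A {\em record of level $j$} consists of a uniformly random group $I$ and $b_j$ independent observations from $P_I$. We draw $N_j$ independent records of each level $j$, which takes at most $n$ observations in total. Let $\widehat\PP_j$ and $\widehat\E_j$ denote frequencies and averages over the records of level $j$.

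Given $h$ and a record of level $j$, let $\bar\ell_l(h)$ be the average loss of $h$ on the first $b_l$ observations of the record. Define $U_0(h)=0$ and
\begin{equation}\label{eq:U}
U_l(h)=U_{l-1}(h)+\frac{w_{l-1}}3\,I\left\{\bar\ell_l(h)\ge U_{l-1}(h)+\frac{w_{l-1}}2\right\},\qquad l=1,\ldots,j.
\end{equation}
With high probability, $R_I(h)$ lies between $U_l(h)$ and $U_l(h)+w_l$.

Put $D=28d\Lambda$. For a given $k$, let $j^*$ be the largest $j$ with $N_j\ge16D/\alpha$. If there is none, set $j^*=0$ and $\widehat T_k(h)=0$. Otherwise define
\begin{align}
\tau(h)&=w_{j^*}+\min\left\{t\ge0:\widehat\PP_{j^*}(U_{j^*}(h)>t)\le2\alpha\right\},\nonumber\\
\widehat G(h,t)&=\sum_{j=1}^{j^*}\widehat\E_j\left[(U_j(h)-t)_+-(U_{j-1}(h)-t)_+\right],\nonumber\\
\widehat T_k(h)&=\min\left\{1,\ \min_{t\ge\tau(h)}\left(t+\frac1\alpha\widehat G(h,t)\right)\right\}.\label{eq:That}
\end{align}
The constraint $t\ge\tau(h)$ excludes thresholds that are exceeded by many more than $k$ groups.

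\begin{theorem}\label{th:estimation}
Under Assumption \ref{as:growth}, with probability at least $1-1/n$,
$$
\left|\widehat T_k(h)-T_k(R(h))\right|\le C\sqrt{\frac{dm\Lambda^5}{kn}}
$$
simultaneously for all $h\in\cH$ and all $1\le k\le m$.
\end{theorem}
The bound depends on $m$ only through $m/k$. It requires no gap or density condition on the group risks.

\subsection{Fixed design}\label{subsec:fixed}
Consider the plug-in classifier
\begin{equation}\label{eq:plugin}
\widehat h\in\arg\min_{h\in\cH}\ \max_{c\in\cC}\sum_{k=1}^mc_k\widehat T_k(h).
\end{equation}
The minimum is attained because the criterion depends on $h$ only through its losses on the sample.

\begin{theorem}\label{th:fixed}
For every class $\cH$ and every uncertainty set $Q$ as in Section \ref{sec:model},
$$
C^{-1}\psi_1(n)\le\cE_{fix}(n)\le C\,\psi_1(n/\Lambda^7).
$$
The upper bound is attained by the classifier (\ref{eq:plugin}).
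\end{theorem}
Since $\psi_s(n/\Lambda^7)\le\Lambda^{7/2}\psi_s(n)$, the two bounds differ by at most a power of $\ln n$, however large $m$ is. The classifier $\widehat h$ is a single element of $\cH$. The design and the event in Theorem \ref{th:estimation} do not depend on $Q$, so one sample serves all symmetric criteria.

\subsection{On-demand sampling}\label{subsec:demand}
For the worst-group risk, Theorem \ref{th:fixed} gives the rate $\sqrt{dm/n}$, while on-demand sampling achieves $\sqrt{(d+m)/n}$. The next theorem identifies the gain for a general $Q$: adaptivity removes the terms with $k<\min(d,m)$ from (\ref{eq:psi}) and leaves the other terms unchanged.

\begin{theorem}\label{th:demand}
Let $s=\min(d,m)$. For every class $\cH$ and every uncertainty set $Q$ as in Section \ref{sec:model},
$$
C^{-1}\psi_s(n)\le\cE_{dem}(n)\le C\,\psi_s(n/\Lambda^7).
$$
The upper bound is attained by a finite mixture of elements of $\cH$.
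\end{theorem}

The rule works in two stages. It first estimates the averages $T_k$ with $k>s$ by (\ref{eq:That}). The remaining averages have total weight at most $\phi_s$. They are handled by repeatedly minimizing a penalized criterion and doubling the samples of the groups on which the current classifier does worse than planned. For the lower bound we hide about $k$ informative groups among the $m$ groups, in such a way that each of about $d$ bits of the optimal classifier requires a separate search.

For the top-$r$ average we have $\phi_k=\min(1,k/r)$, and the maximum in (\ref{eq:psi}) is attained at $k=\max(r,s)$. This gives the following result.

\begin{corollary}\label{cor:topr}
Let $\Phi=T_r$ with $1\le r\le m$. Up to factors between $C^{-1}$ and $C\Lambda^{7/2}$, the risks $\cE_{fix}(n)$ and $\cE_{dem}(n)$ equal, respectively,
$$
\min\left\{1,\sqrt{\frac{dm}{rn}}\right\}\qquad{\rm and}\qquad\min\left\{1,\sqrt{\frac{d+\min\{m,dm/r\}}{n}}\right\}.
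$$
\end{corollary}
Thus there is a phase transition at $r=d$. For $r\le d$, averaging the $r$ worst risks is as hard as minimizing the worst one, and on-demand sampling saves a factor $\min(d,m)/r$ in the sample size. For $r\ge d$ the sample complexity is $dm/(r\varepsilon^2)$, and neither adaptive sampling nor a randomized output is needed. For example, the average risk of the worst tenth of the groups can be minimized with about $d/\varepsilon^2$ observations for any number of groups.

\subsection{Convex losses}\label{subsec:convex}
We now turn to the setting of \citet{soma2022} and \citet{lzhang2023}. The predictor is a point $\theta$ of the Euclidean unit ball of $\R^p$, and the known loss $\ell(\theta,z)\in[0,1]$ is convex and $1$-Lipschitz in $\theta$. Let $\cE_{cvx}(n)$ be the minimax value of $\E T_r(R(\widehat\theta))-\min_\theta T_r(R(\theta))$ under on-demand sampling, maximized over all such losses. Put
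$$
\chi(n)=\min\left\{1,\ \sqrt{\frac mn},\ \sqrt{\frac{pm}{rn}},\ \left(\frac m{rn}\right)^{1/4}\right\}.
$$

\begin{theorem}\label{th:convex}
For all $1\le r\le m$ we have $\cE_{cvx}(n)\le C\Lambda^3\chi(n)$. If $r\le m/4$, then $\cE_{cvx}(n)\ge C^{-1}\chi(n)$.
\end{theorem}
For $r\le m/4$ the sample complexity is therefore $(m/r)\min\{r,p,\varepsilon^{-2}\}/\varepsilon^2$ up to logarithmic factors. The term $\sqrt{m/n}$ is the known rate of stochastic mirror descent. It is nearly optimal when $r\le\min(p,\varepsilon^{-2})$, and otherwise it loses a factor $r/\min(p,\varepsilon^{-2})$ in the sample size. Some restriction on $r$ is necessary for the lower bound, since $r=m$ is ordinary stochastic convex optimization, with rate $n^{-1/2}$.

\section{Examples}\label{sec:examples}
To apply Theorems \ref{th:fixed} and \ref{th:demand} one only has to compute $\phi_k$. Table \ref{tab:rates} lists the results for four families of criteria.

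\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l||c|c|}
\hline
Criterion & Order of $\phi_k$ & Order of $\psi_s(n)$\\
\hline
top-$r$ average & $\min\{1,k/r\}$ & $\min\big\{1,\sqrt{dm/(n\max(r,s))}\big\}$\\
rank weights $\propto j^{-\beta}$, $0\le\beta<1$ & $(k/m)^{1-\beta}$ & $\sqrt{d/n}\,\min\{m/s,n/d\}^{(\beta-1/2)_+}$\\
$\chi^2$ ball of radius $\rho\ge1$ & $\min\{1,\sqrt{\rho k/m}\}$ & $\min\big\{1,\sqrt{d\min(\rho,m/s)/n}\big\}$\\
KL ball of radius $\rho\ge1$, $m\ge n$ & $\min\{1,\rho/\ln(em/k)\}$ & $\min\{1,\rho/\ln(en/d)\}$\\
\hline
\end{tabular}
\caption{Rates for $n\ge d$, with $s=1$ for a fixed design and $s=\min(d,m)$ for on-demand sampling. The constants in the second row depend on $\beta$.}
\label{tab:rates}
\end{table}

For a rank-weighted criterion $\Phi(x)=\sum_j\lambda_jx_{(j)}$ with nonincreasing weights, $Q$ is the permutahedron of $\lambda$ and $\phi_k=\lambda_1+\ldots+\lambda_k$. The second row shows that weights decaying no faster than $j^{-1/2}$ cost only logarithmic factors compared with learning from one distribution.

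The divergence balls are centered at the uniform vector. By symmetry and convexity, $\phi_k$ is attained at a vector that is constant on $k$ groups and constant on the others. With $\alpha=k/m$, it is therefore the largest $\phi\in[\alpha,1]$ satisfying, respectively,
$$
\frac{(\phi-\alpha)^2}{\alpha(1-\alpha)}\le\rho\qquad{\rm and}\qquad\phi\ln\frac\phi\alpha+(1-\phi)\ln\frac{1-\phi}{1-\alpha}\le\rho.
$$
The last divergence lies between $\phi\ln(1/\alpha)-\ln2$ and $\phi\ln(1/\alpha)$, which gives the entry in the table. For the Kullback--Leibler (KL) ball with $m\ge n\ge d\Lambda^{14}$, our upper and lower bounds match up to absolute constants.

\section{Concluding remarks}\label{sec:conclusion}
Up to logarithmic factors, the difficulty of learning a VC class under a symmetric uncertainty set is determined by the sequence $\phi_k$. The linear dependence on $m$ known for the worst-group risk persists as long as $d$ groups can carry a constant share of the weight. For more diffuse criteria the sample complexity can be independent of $m$.

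The upper bounds in Theorems \ref{th:fixed} and \ref{th:demand} use only Assumption \ref{as:growth}. They therefore also cover finite classes with arbitrary bounded losses, and multiclass problems with $d$ equal to the graph dimension.

Several questions remain. We have not tried to optimize the logarithmic factors. Our bounds concern sample size, and we make no claim of computational efficiency. As is standard in multi-distribution learning, the benchmark is the best element of $\cH$, and competing with the best mixture is a different problem. Finally, for convex losses we treated only the top-$r$ average, and the dimension-free rate for a general $Q$ is open.

\appendix

\section{Proofs of the upper bounds}\label{app:upper}
All errors and excess risks are at most one, so we may assume that $n$ exceeds any given absolute constant. All the claimed rates are at least $n^{-1/2}$, so events of probability $O(1/n)$ can be ignored when bounding expected excess risks. Replacing the budget $n$ by $\lfloor n/2\rfloor$ affects only constants.

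\subsection{Proof of Theorem \ref{th:estimation}}
We use the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{boucheron2005}. Let $\widehat\PP$ be the empirical measure of $N$ i.i.d. points, and let $\mathcal A$ be a class of events with at most $S$ traces on any $2N$ points. Put $\beta=4(\ln S+\ln(4/\delta_0))/N$. Then, with probability at least $1-2\delta_0$, all $A\in\mathcal A$ satisfy
$$
\PP(A)-\widehat\PP(A)\le\sqrt{\beta\PP(A)}\qquad{\rm and}\qquad\widehat\PP(A)-\PP(A)\le\sqrt{\beta\widehat\PP(A)}.
$$
Solving the second inequality for $\widehat\PP(A)$ shows that $|\widehat\PP(A)-\PP(A)|\le\sqrt{\beta\PP(A)}+\beta$.

\medskip\noindent{\em Step 1: one record.}
Fix $h$, and write $U_l=U_l(h)$ and $V=R_I(h)$. Suppose that $U_{l-1}\le V\le U_{l-1}+w_{l-1}$, which is true for $l=1$, and that $|\bar\ell_l(h)-V|\le w_{l-1}/6$. If the indicator in (\ref{eq:U}) is one, then $V\ge U_{l-1}+w_{l-1}/3$. If it is zero, then $V\le U_{l-1}+2w_{l-1}/3$. In both cases $U_l\le V\le U_l+w_l$.

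By Hoeffding's inequality, conditionally on $I$, the event $|\bar\ell_l(h)-V|>w_{l-1}/6$ has probability at most $2\exp(-b_lw_{l-1}^2/18)\le2n^{-2}$. Hence, for every $h$ and $j\le J$,
\begin{equation}\label{eq:sandwich}
\PP(U_j\le V\le U_j+w_j)\ge1-2Jn^{-2}\ge1-1/n.
\end{equation}
Note also that $0\le U_j\le1$, and that the law of $(I,U_0,\ldots,U_l)$ is the same for records of all levels $j\ge l$.

\medskip\noindent{\em Step 2: uniform deviations.}
For records of level $j$ consider the events
$$
A_j(h,t)=\{U_j(h)>U_{j-1}(h),\ U_j(h)>t\}\quad{\rm and}\quad\{U_j(h)>t\},\qquad h\in\cH,\ t\in\R.
$$
Any $2N_j$ records contain at most $2n$ observations, on which there are at most $(2en)^d$ loss vectors. For each loss vector, varying $t$ produces at most $2N_j+1$ traces of each of the two types. Thus $S\le(2en)^d(4n+2)$. With $\delta_0=n^{-2}$ we get $\beta\le4(2d\Lambda+2\Lambda+3\Lambda)/N_j\le D/N_j$. Therefore, with probability at least $1-2Jn^{-2}\ge1-1/n$,
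\begin{equation}\label{eq:relative}
|\widehat\PP_j(A)-\PP(A)|\le\sqrt{\PP(A)D/N_j}+D/N_j
\end{equation}
for all these events $A$ and all levels with $N_j\ge1$. We assume (\ref{eq:relative}) from now on, and fix $h$ and $k$.

\medskip\noindent{\em Step 3: the last level.}
Put $\delta=\sqrt{\Lambda JD/(\alpha n)}$ and $w=w_{j^*}$. Since $b_J>n$, we have $N_J=0$ and $j^*<J$. By the definition of $j^*$,
$$
\frac n{Jb_{j^*+1}}<N_{j^*+1}+1\le\frac{17D}\alpha .
$$
As $b_j\le37\Lambda/w_{j-1}^2$ for all $j$, it follows that
\begin{equation}\label{eq:w}
w\le\sqrt{37\cdot17}\,\delta\le26\delta.
\end{equation}
If $j^*=0$, then $w=1$, so the estimation error is at most $26\delta$ and we are done.

Let $j^*\ge1$. The sequence $N_j$ is nonincreasing, so for $j\le j^*$ we have $N_j\ge16D/\alpha$ and $N_j\ge n/(2Jb_j)$. Consequently,
\begin{equation}\label{eq:levels}
\frac1n\le\frac D{N_j}\le\frac\alpha{16},\qquad w_{j-1}\sqrt{\frac D{\alpha N_j}}\le\sqrt{74}\,\delta\le9\delta,\qquad j\le j^*.
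\end{equation}

\medskip\noindent{\em Step 4: the threshold.}
Let $t_0$ be the $k$-th largest entry of $R(h)$, so that $\PP(V>t_0)\le\alpha$. By (\ref{eq:sandwich}) and (\ref{eq:levels}), $\PP(U_{j^*}>t_0)\le17\alpha/16$. Then (\ref{eq:relative}) gives $\widehat\PP_{j^*}(U_{j^*}>t_0)\le2\alpha$. Hence $\tau=\tau(h)$ satisfies
\begin{equation}\label{eq:tau}
\tau\le t_0+w.
\end{equation}
Next let $p_0=\PP(U_{j^*}>\tau-w)$. By the definition of $\tau$ and (\ref{eq:relative}),
$$
p_0\le2\alpha+\frac{\sqrt{p_0\alpha}}4+\frac\alpha{16}\le2\alpha+\frac{p_0+\alpha}8+\frac\alpha{16},
$$
so $p_0\le5\alpha/2$. Using first the upper and then the lower bound on $V$ in (\ref{eq:sandwich}), we obtain
\begin{equation}\label{eq:tails}
\PP(V>\tau)\le p_0+\frac1n\le3\alpha,\qquad\PP(U_j>\tau)\le p_0+\frac2n\le3\alpha,\qquad j\le j^*.
\end{equation}

\medskip\noindent{\em Step 5: the error above the threshold.}
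Let $t\ge\tau$. The increment $U_j-U_{j-1}$ is either $0$ or $w_{j-1}/3$, and therefore
$$
(U_j-t)_+-(U_{j-1}-t)_+=\int_0^{w_{j-1}/3}I\{A_j(h,t+v)\}\,dv.
$$
By (\ref{eq:tails}), each event in the integral has probability at most $3\alpha$. By (\ref{eq:relative}) and (\ref{eq:levels}), its frequency differs from its probability by at most $2\sqrt{\alpha D/N_j}$. The expectations of the left-hand sides telescope, and $(U_0-t)_+=0$. Thus
$$
\left|\widehat G(h,t)-\E(U_{j^*}-t)_+\right|\le\sum_{j=1}^{j^*}\frac{2w_{j-1}}3\sqrt{\frac{\alpha D}{N_j}}\le6J\alpha\delta.
$$
On the event in (\ref{eq:sandwich}) we have $0\le(V-t)_+-(U_{j^*}-t)_+\le wI\{V>t\}$. Hence
$$
\left|\E(U_{j^*}-t)_+-\E(V-t)_+\right|\le3\alpha w+\frac1n\le79\alpha\delta,
$$
where we used (\ref{eq:w}) and $1/(\alpha n)\le1/\sqrt{\alpha n}\le\delta$.

Let $g(t)=t+\E(V-t)_+/\alpha$. We have shown that $|t+\widehat G(h,t)/\alpha-g(t)|\le(6J+79)\delta$ for all $t\ge\tau$. Since $g(t)-t$ is nonincreasing, (\ref{eq:RU}) and (\ref{eq:tau}) give
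$$
T_k(R(h))\le\min_{t\ge\tau}g(t)\le g(t_0+w)\le T_k(R(h))+w.
$$
Truncation at one cannot increase the error. Therefore $|\widehat T_k(h)-T_k(R(h))|\le(6J+105)\delta\le C\sqrt{d\Lambda^5/(\alpha n)}$. \qed

\subsection{Proof of the upper bound in Theorem \ref{th:fixed}}
Put $\varepsilon_k=\min\{1,\sqrt{dm\Lambda^5/(kn)}\}$.

\begin{lemma}\label{lem:sum}
For every $c\in\cC$ and $1\le s\le m$ we have $\sum_{k=s}^mc_k\varepsilon_k\le7\psi_s(n/\Lambda^7)$.
\end{lemma}

Both $\widehat T_k(h)$ and $T_k(R(h))$ lie in $[0,1]$. On the event of Theorem \ref{th:estimation} they therefore differ by at most $C\varepsilon_k$. By Lemma \ref{lem:basic}(a) and Lemma \ref{lem:sum} with $s=1$, the criterion in (\ref{eq:plugin}) is within $C\psi_1(n/\Lambda^7)$ of $\Phi(R(h))$ for every $h$. The excess risk of its minimizer is at most twice this amount. \qed

\subsection{Proof of the upper bound in Theorem \ref{th:demand}}
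The second stage of the rule is provided by the following lemma. In it, $\pi$ ranges over finitely supported distributions on $\cH$.

\begin{lemma}\label{lem:adaptive}
Let Assumption \ref{as:growth} hold. Let $S$ be a known bounded map from $\cH$ to a Euclidean space, and put $S(\pi)=\E_{h\sim\pi}S(h)$. Let $\Psi(x,y)$ be a known jointly convex function that is nondecreasing in each coordinate of $x\in\R^m$. Suppose that, for some $a>0$,
$$
\Psi(x+t\one,y)\le\Psi(x,y)+at\qquad\mbox{for all $x$, $y$ and $t\ge0$.}
$$
If $n\ge C_0(d+m)\Lambda^4$, there is an on-demand rule with at most $n$ observations whose output satisfies, with probability at least $1-2/n$,
$$
\Psi(R(\widehat\pi),S(\widehat\pi))\le\inf_\pi\Psi(R(\pi),S(\pi))+Ca\Lambda^3\sqrt{\frac{d+m}n}.
$$
\end{lemma}

Write $\psi=\psi_s(n/\Lambda^7)$ and note that $dm/s=\max(d,m)$. Let $C_1\ge1$ be a sufficiently large constant. If $n\le C_1\max(d,m)\Lambda^7$, the term $k=s$ in (\ref{eq:psi}) shows that $\phi_s\le\sqrt{C_1}\,\psi$. Then $\psi_1(n/\Lambda^7)\le\max(\phi_s,\psi)\le\sqrt{C_1}\,\psi$, and the result follows from Theorem \ref{th:fixed}.

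Now let $n>C_1\max(d,m)\Lambda^7$. Use half of the budget to compute $S(h)=(\widehat T_k(h))_{k>s}$, and define
$$
\Psi(x,y)=\max_{c\in\cC}\left\{\sum_{k\le s}c_kT_k(x)+\sum_{k>s}c_ky_k\right\}.
$$
If $s=m$, the second sum is empty. By Lemma \ref{lem:basic}, $\Psi$ satisfies the conditions of Lemma \ref{lem:adaptive} with $a=\phi_s>0$. Apply that lemma with the other half of the budget, conditionally on the first half.

On the event of Theorem \ref{th:estimation}, convexity of $T_k$ gives, for $k>s$,
$$
T_k(R(\widehat\pi))\le\E_{h\sim\widehat\pi}T_k(R(h))\le S_k(\widehat\pi)+C\varepsilon_k.
$$
By Lemma \ref{lem:sum}, $\Phi(R(\widehat\pi))\le\Psi(R(\widehat\pi),S(\widehat\pi))+C\psi$. Similarly, $\Psi(R(h),S(h))\le\Phi(R(h))+C\psi$ for every $h\in\cH$. Hence, with probability $1-O(1/n)$,
$$
\Phi(R(\widehat\pi))-\inf_{h\in\cH}\Phi(R(h))\le C\psi+C\phi_s\Lambda^3\sqrt{\frac{dm}{sn}}.
$$
Since $dm\Lambda^7/(sn)\le1$, the last term is at most $C\psi$. \qed

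\subsection{Proof of the upper bound in Theorem \ref{th:convex}}
Write $F(\theta)=T_r(R(\theta))$. This function is convex and $1$-Lipschitz. We give one rule for each nontrivial term of $\chi(n)$.

\medskip\noindent{\em The term $\sqrt{m/n}$.}
We may assume $n\ge m$. Stochastic mirror descent for the saddle point formulation, run for $N$ iterations with one observation from every group in each, has expected excess risk at most $C\sqrt{\ln(em)/N}$ (\citealp[Section 3]{nemirovski2009}; \citealp{lzhang2023}). Take $N=\lfloor n/m\rfloor$.

\medskip\noindent{\em The term $\sqrt{pm/(rn)}$.}
The unit ball has a $(1/n)$-net of size at most $(3n)^p$, which satisfies Assumption \ref{as:growth} with $d=\lceil p\ln(3n)\rceil$. Minimize $\widehat T_r$ over the net and apply Theorem \ref{th:estimation}.

\medskip\noindent{\em The term $(m/(rn))^{1/4}$.}
We may assume $n\ge16m/r$. We first build a finite set of candidates. Put $M=\lceil m/r\rceil$ and $N=\lfloor\sqrt{rn/m}\rfloor$, so that $MN\le2\sqrt{nm/r}\le n/2$. For $t\le N$ and $l\le M$, draw independently a uniform group $I_{tl}$ and an observation $Z_{tl}$ from it.

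For each sequence $(l_1,\ldots,l_N)\in\{0,\ldots,M\}^N$, start from $\theta_1=0$ and let $\theta_{t+1}$ be the projection of $\theta_t-g_t/\sqrt N$ on the ball. Here $g_t=0$ if $l_t=0$. Otherwise $g_t$ is a subgradient of $\ell(\cdot,Z_{tl_t})$ at $\theta_t$ of norm at most one. The candidate for this sequence is $\bar\theta=N^{-1}\sum_{t\le N}\theta_t$. Let $\theta^*$ minimize $F$. Summing the inequalities
$$
|\theta_{t+1}-\theta^*|_2^2\le|\theta_t-\theta^*|_2^2-\frac2{\sqrt N}\langle g_t,\theta_t-\theta^*\rangle+\frac1N
$$
gives $\sum_t\langle g_t,\theta_t-\theta^*\rangle\le\sqrt N$ for every sequence.

For the analysis, consider the following particular sequence. Let $\cS_t$ consist of $r$ groups with the largest risks at $\theta_t$. Let $l_t$ be the first $l$ with $I_{tl}\in\cS_t$, or $0$ if there is none. Given the past, $l_t\ne0$ with the fixed probability $p_1=1-(1-r/m)^M\ge1/2$. On this event $Z_{tl_t}$ has the law $r^{-1}\sum_{i\in\cS_t}P_i$. By convexity of the loss,
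$$
\E\left[\langle g_t,\theta_t-\theta^*\rangle\mid{\rm past}\right]\ge\frac{p_1}r\sum_{i\in\cS_t}\left(R_i(\theta_t)-R_i(\theta^*)\right)\ge p_1\left(F(\theta_t)-F(\theta^*)\right).
$$
Hence the expected excess risk of the best candidate is at most $2/\sqrt N$.

The candidates satisfy Assumption \ref{as:growth} with $d=\lceil N\ln(M+1)\rceil\le CN\Lambda$. Minimize $\widehat T_r$ over them, using the remaining half of the budget. By Theorem \ref{th:estimation}, the expected excess risk is at most
$$
\frac2{\sqrt N}+C\Lambda^3\sqrt{\frac{Nm}{rn}}\le C\Lambda^3\left(\frac m{rn}\right)^{1/4}.
$$
This completes the proof. \qed

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:basic}}
(a) For a nonincreasing $q\in Q$ put $q_{m+1}=0$ and $c_k=k(q_k-q_{k+1})\ge0$. Let $\cC$ be the set of all such vectors $c$. Summation by parts gives
$$
\sum_jq_jx_{(j)}=\sum_kc_kT_k(x),\qquad\sum_{j\le k}c_j=\sum_{j\le k}q_j-kq_{k+1}.
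$$
The last expression is at most $\phi_k$ and equals one for $k=m$.

(b) We have $\phi_k/k=\max_{q\in Q}T_k(q)$, and $T_k(q)$ is nonincreasing in $k$. The other claims are immediate.

(c) Clearly $\Phi(t\one+y)=t+\Phi(y)$. Setting the entries of $y$ outside $\cS$ to zero does not increase $\Phi$. By convexity and symmetry, neither does averaging over the permutations of $\cS$. The resulting vector is $k^{-1}\sum_{i\in\cS}y_i$ times the indicator of $\cS$, and $\Phi$ equals $\phi_k$ on this indicator. \qed

\subsection{Proof of Lemma \ref{lem:sum}}
Put $K=dm\Lambda^7/n$ and $\psi=\psi_s(n/\Lambda^7)=\max_{k\ge s}\phi_k\min\{1,\sqrt{K/k}\}$. If there are indices with $s\le k\le K$, let $k'\le m$ be the largest one. By Lemma \ref{lem:basic}(a), these indices contribute at most $\phi_{k'}\le\psi$.

The other indices start at $k_0=\max(s,\lfloor K\rfloor+1)>m/n$. Split them into blocks $[l,2l)$ with $l=2^ik_0\le m$. There are at most $1+\log_2n\le3\Lambda$ blocks. By Lemma \ref{lem:basic}(a) and (b), each contributes at most
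$$
\phi_{\min(2l,m)}\,\varepsilon_l\le\frac{2\phi_l}\Lambda\sqrt{\frac Kl}\le\frac{2\psi}\Lambda.
$$
The total is at most $7\psi$. \qed

\subsection{Proof of Lemma \ref{lem:adaptive}}
We reuse a growing training sample and take a union bound over its possible sizes, as in \citet{zzhang2024}. The validation sample is reused by means of the description length argument of \citet{blum2015} and \citet{dwork2015}.

\medskip\noindent{\em The rule.}
Put
$$
K=\lceil\log_2n\rceil,\quad B=2K+15,\quad b=\left\lfloor\frac n{2mB}\right\rfloor,\quad\eta=C_2\Lambda^2\sqrt{\frac{d+m}n},\quad N=\lfloor1/\eta\rfloor.
$$
The constant $C_2\ge1$ is chosen below. We then take $C_0$ so large that $\eta\le1$ and $b\ge1$. In particular, $1/(2\eta)\le N\le n$, $mB\le n$ and $mb\ge n/(4B)$.

Draw a validation sample of size $\lfloor n/(2m)\rfloor$ from each group $i$, and let $\widetilde R_i$ be the empirical risk on it. Each group also has an independent sequence of $n$ training observations, which are drawn only when needed, and a counter that starts at $W_{0,i}=0$. Round $t=1,\ldots,N$ consists of three steps.
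\begin{enumerate}
\item Set $u_{t,i}=2^{\lfloor W_{t-1,i}\rfloor}/m$. If $\sum_iu_{t,i}>B$, abort and output any element of $\cH$. Otherwise we say that the round is {\em performed}, and let $\widehat R_{t,i}$ be the empirical risk on the first $mbu_{t,i}$ training observations of group $i$.
\item Choose $\pi_t$ and $\mu_t\in[0,1]^m$ that minimize, to within $a\eta$, the penalized criterion
$$
\Psi(\mu,S(\pi))+a\sum_{i=1}^mu_{t,i}\left(\widehat R_{t,i}(\pi)-\mu_i\right)_+ .
$$
The choice is a fixed function of $u_t$ and the training observations in use.
\item Set $\widetilde v_{t,i}=(\widetilde R_i(\pi_t)-\mu_{t,i})_+\in[0,1]$ and $W_{t,i}=W_{t-1,i}+\widetilde v_{t,i}$.
\end{enumerate}
The output is $\widehat\pi=N^{-1}\sum_{t\le N}\pi_t$. The training samples are nested, and their total size never exceeds $mbB\le n/2$. Hence at most $n$ observations are drawn.

\medskip\noindent{\em Accuracy of the training sample.}
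Fix positive integers $n_1,\ldots,n_m$ with sum at most $n$, and signs $\sigma_1,\ldots,\sigma_m$. Let $Z_{il}$ denote the training observations, and consider
$$
\sup_{h\in\cH}\sum_{i=1}^m\sigma_i\sum_{l=1}^{n_i}\left(\ell(h,Z_{il})-R_i(h)\right).
$$
By symmetrization, the maximal inequality for finitely many Rademacher sums and Assumption \ref{as:growth}, its expectation is at most $2\sqrt{2nd\ln(en)}$. By the bounded differences inequality, it exceeds its expectation by $x$ with probability at most $e^{-2x^2/n}$. There are at most $(2n)^m$ choices of sizes and signs. With probability at least $1-1/n$, all these suprema are therefore at most $C\sqrt{n(d+m)\Lambda}$.

Divide by $mb\ge n/(4B)$ and pass to mixtures by convexity. If $C_2$ is large enough, then in every performed round
\begin{equation}\label{eq:train}
\sum_{i=1}^mu_{t,i}\left|\widehat R_{t,i}(\pi)-R_i(\pi)\right|\le\eta\qquad\mbox{for all }\pi.
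\end{equation}

\medskip\noindent{\em Accuracy of the validation sample.}
Fix $i$, and condition on all training sequences and on the validation samples of the other groups. The validation sample of group $i$ affects the rest of the computation only through the integers $\lfloor W_{t,i}\rfloor$. By induction on $t$, the mixture $\pi_t$ is thus a fixed function of $(\lfloor W_{0,i}\rfloor,\ldots,\lfloor W_{t-1,i}\rfloor)$.

This sequence starts at zero and has increments $0$ or $1$. If round $t$ is performed, then $2^{\lfloor W_{t-1,i}\rfloor}\le mB\le n$, so it has at most $K$ jumps. Hence all the $\pi_t$ belong to a list of at most $n^{K+1}$ mixtures that does not depend on the validation sample of group $i$.

Apply Hoeffding's inequality with a union bound over this list and over $i$. With probability at least $1-1/n$, for all $i$ and all performed rounds,
\begin{equation}\label{eq:valid}
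\left|\widetilde R_i(\pi_t)-R_i(\pi_t)\right|\le C\Lambda\sqrt{m/n}\le\eta/B,
\end{equation}
again if $C_2$ is large enough. From now on assume (\ref{eq:train}) and (\ref{eq:valid}).

\medskip\noindent{\em The main inequality.}
Let $\Psi^*=\inf_\pi\Psi(R(\pi),S(\pi))$ and $v_{t,i}=(R_i(\pi_t)-\mu_{t,i})_+$. By (\ref{eq:valid}), $|\widetilde v_{t,i}-v_{t,i}|\le\eta/B$. By (\ref{eq:train}), the penalized criterion at $\pi$ and $\mu=R(\pi)$ is at most $\Psi(R(\pi),S(\pi))+a\eta$. Using the near-optimality of $(\pi_t,\mu_t)$ and (\ref{eq:train}) once more, we get
\begin{equation}\label{eq:round}
\Psi(\mu_t,S(\pi_t))+a\langle u_t,v_t\rangle\le\Psi^*+3a\eta.
\end{equation}

Suppose that rounds $1,\ldots,t$ are performed, and let bars denote averages over them. We have $W_{t,i}\le\lfloor W_{t-1,i}\rfloor+2\le K+2$. Therefore, coordinatewise,
$$
R(\bar\pi)\le\bar\mu+\bar v\le\bar\mu+\left(\frac{K+2}t+\eta\right)\one.
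$$
The assumptions on $\Psi$ and (\ref{eq:round}) now give
\begin{equation}\label{eq:key}
\Psi^*\le\Psi(R(\bar\pi),S(\bar\pi))\le\Psi^*+4a\eta+\frac at\left(K+2-\sum_{l=1}^t\langle u_l,v_l\rangle\right).
\end{equation}

\medskip\noindent{\em The rule does not abort.}
Comparing the two ends of (\ref{eq:key}) shows that $\sum_{l\le t}\langle u_l,v_l\rangle\le K+2+4t\eta$. Since $\sum_iu_{l,i}\le B$ and $t\eta\le1$, it follows that
$$
\sum_{l=1}^t\langle u_l,\widetilde v_l\rangle\le K+2+5t\eta\le K+7.
$$
For $x\in[0,1]$ we have $2^x-1\le x$, and so $(2^{W_{l,i}}-2^{W_{l-1,i}})/m\le2u_{l,i}\widetilde v_{l,i}$. Summing over $l$ and $i$ yields
$$
\sum_{i=1}^mu_{t+1,i}\le\frac1m\sum_{i=1}^m2^{W_{t,i}}\le1+2(K+7)=B.
$$
The first round is performed because $\sum_iu_{1,i}=1$. By induction, all $N$ rounds are performed.

Finally, (\ref{eq:key}) with $t=N\ge1/(2\eta)$ gives $\Psi(R(\widehat\pi),S(\widehat\pi))\le\Psi^*+(2K+8)a\eta$, which is the claimed bound. \qed

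\section{Proofs of the lower bounds}\label{app:lower}
We use Pinsker's inequality ${\rm TV}\le\sqrt{{\rm KL}/2}$ and the bound
\begin{equation}\label{eq:kl}
{\rm KL}({\rm Ber}(x),{\rm Ber}(y))\le\frac{(x-y)^2}{y(1-y)}\le6(x-y)^2,\qquad y\in[1/4,3/4].
\end{equation}
Each construction involves independent uniform signs $\omega_1,\ldots,\omega_L$. Given guesses $\xi_1,\ldots,\xi_L\in[0,1]$, write
$$
\Delta_j=|\xi_j-I\{\omega_j=1\}|,\qquad\bar\Delta=\frac1L\sum_{j=1}^L\Delta_j.
$$

\subsection{A general bound for hidden groups}
The following lemma combines Assouad's method \citep[see][Chapter 2]{tsybakov2009} with averaging over the position of a hidden arm, as in \citet{auer2002}.

For each $j\le L$ and each sign $\omega$, fix $\nu$ disjoint sets of $M$ groups, called the {\em cells of type $(j,\omega)$}. {\em Block $j$} is the union of the cells of types $(j,1)$ and $(j,-1)$. The cells of these two types may coincide, but different blocks must be disjoint. Every group $i$ has a reference law $P_i^0$. If it lies in a cell of type $(j,\omega)$, it also has a marked law $P_i^\omega$ with ${\rm KL}(P_i^0,P_i^\omega)\le\kappa$.

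After drawing the signs, we mark one uniformly chosen group in every cell of type $(j,\omega_j)$, independently across cells. A marked group of block $j$ follows $P_i^{\omega_j}$. All other groups follow their reference laws.

\begin{lemma}\label{lem:hidden}
If $n\kappa\le LM/256$, then any guesses produced by an on-demand rule with at most $n$ observations satisfy $\E\bar\Delta\ge1/4$.
\end{lemma}

\begin{proof}
Let $F_j$ be the event that the rule takes more than $8n/L$ observations from block $j$. At most $L/8$ of these events can occur together.

Fix $j$, and condition on the signs and marks of the other blocks. Stop the rule just before it would exceed $8n/L$ observations from block $j$. Consider the transcript of the stopped rule, including its internal randomness. Define two functions of this transcript by $g_1=g_{-1}=1$ on $F_j$, and $g_1=1-\xi_j$, $g_{-1}=\xi_j$ otherwise. They take values in $[0,1]$ and satisfy
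$$
g_1+g_{-1}\ge1,\qquad\Delta_j+I\{F_j\}\ge g_{\omega_j}.
$$

Let $\PP_0$ be the law of the transcript when no group of block $j$ is marked. Let $\PP_{\omega,\cS}$ be its law when $\omega_j=\omega$ and the marked groups of this block form the set $\cS$. If $n_i$ is the number of observations that the stopped rule takes from group $i$, the chain rule gives
$$
{\rm KL}(\PP_0,\PP_{\omega,\cS})\le\kappa\sum_{i\in\cS}\E_0n_i.
$$
Given $\omega$, each group of the block belongs to $\cS$ with probability at most $1/M$. The average of this divergence over $\cS$ is therefore at most $8n\kappa/(LM)\le1/32$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/8$. Hence
$$
\E g_{\omega_j}\ge\frac12\E_0(g_1+g_{-1})-\frac18\ge\frac38.
$$
Removing the conditioning and averaging over $j$ gives $\E\bar\Delta\ge3/8-1/8$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{th:fixed}}\label{subsec:lowerfixed}
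Put $L=d-1\ge d/2$, and let $x_0,x_1,\ldots,x_L$ be shattered by $\cH$. Fix $1\le k\le m$ and $0<\gamma\le1/4$. Mark a uniformly random set $\cS$ of $k$ groups, independently of the signs.

In every group, $X=x_0$ with probability $1/2$, and otherwise $X$ is uniform on $\{x_1,\ldots,x_L\}$. The labels in group $i$ satisfy
\begin{equation}\label{eq:labels}
P_i(Y=1\mid x_0)=\frac14+\gamma I\{i\in\cS\},\qquad P_i(Y=1\mid x_j)=\frac12+\gamma\omega_jI\{i\in\cS\},\quad j\ge1.
\end{equation}
The extra noise at $x_0$ offsets the advantage that the best classifier has on the marked groups at the other points.

Let a randomized classifier predict $1$ at $x_j$ with probability $\xi_j$. On an unmarked group its risk is $3/8+\xi_0/4$. On a marked group its risk is
$$
\frac12\left(\frac14+\gamma+\xi_0\Big(\frac12-2\gamma\Big)\right)+\frac12\left(\frac12-\gamma+2\gamma\bar\Delta\right)=\frac38+\gamma\bar\Delta+\xi_0\Big(\frac14-\gamma\Big).
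$$
Some $h\in\cH$ has $\xi_0=0$ and $\bar\Delta=0$, and all its risks equal $3/8$. By Lemma \ref{lem:basic}(c), the excess risk of any randomized classifier is thus at least $\gamma\phi_k\bar\Delta$.

In a fixed design the expected number of observations from marked groups is $nk/m$. Consider two sign vectors that differ only in coordinate $j$. By (\ref{eq:kl}), the KL divergence between the corresponding joint laws of $\cS$, the randomness of the rule and the observations is at most
$$
\frac{nk}m\cdot\frac1{2L}\cdot24\gamma^2.
$$
Take $\gamma^2=\min\{1/16,mL/(24nk)\}$. Then this divergence is at most $1/2$, and so is the total variation distance. It follows that $\E\Delta_j\ge(1-1/2)/2=1/4$ for each $j$. Hence
$$
\cE_{fix}(n)\ge\frac{\gamma\phi_k}4\ge C^{-1}\phi_k\min\left\{1,\sqrt{\frac{dm}{kn}}\right\}.
$$
Maximizing over $k$ completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{th:demand}}
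Suppose first that $d\ge m$. Then $s=m$, and only $k=m$ appears in $\psi_s$. For $k=m$ all groups in Section \ref{subsec:lowerfixed} have the same law. An on-demand rule can then be simulated by a fixed design, so the same lower bound applies.

Now let $d<m$ and $d\le k\le m$. Put $L=d-1$, $\nu=\lfloor k/L\rfloor$ and $M=\lfloor m/k\rfloor$. Then $k/2\le L\nu\le k$, $M\ge m/(2k)$ and $L\nu M\le m$. Form $L$ disjoint blocks, each with $\nu$ cells of $M$ groups, and use the same cells for both signs.

In a group of block $j$, let $X$ be uniform on $\{x_0,x_j\}$, with labels given by (\ref{eq:labels}), where $\cS$ is now the set of all $L\nu$ marked groups. Groups outside the blocks receive the reference law of block $1$. By (\ref{eq:kl}), we may take $\kappa=6\gamma^2$.

The same calculation as before shows that every unmarked group has risk at least $3/8$, and every marked group of block $j$ has risk at least $3/8+\gamma\Delta_j$. Some $h\in\cH$ has all risks equal to $3/8$. Each block contains $\nu$ marked groups, so by Lemma \ref{lem:basic}(b) and (c) the excess risk is at least
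$$
\gamma\phi_{L\nu}\bar\Delta\ge\frac{\gamma\phi_k}2\bar\Delta.
$$
Take $\gamma^2=\min\{1/16,LM/(1536n)\}$. Lemma \ref{lem:hidden} gives $\cE_{dem}(n)\ge\gamma\phi_k/8$. Since $LM\ge dm/(4k)$, maximizing over $k\ge d$ completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{th:convex}}
Let $z=(v,y)$, where $y\in\{0,1\}$ and $v$ is either zero or a signed coordinate vector $\pm{\bf e}_j$ of $\R^p$. Use the loss
$$
\ell(\theta,z)=\frac{1+\langle v,\theta\rangle}4+\frac y2.
$$
Put
$$
L=\max\left\{1,\left\lfloor\min\Big(r,p,\sqrt{\frac{rn}m}\Big)\right\rfloor\right\},\quad\nu=\left\lceil\frac rL\right\rceil,\quad M=\left\lfloor\frac m{2L\nu}\right\rfloor,\quad\gamma^2=2^{-14}\min\left\{1,\frac{Lm}{rn}\right\}.
$$
Then $r\le L\nu\le2r$. As $r\le m/4$, we have $M\ge1$ and $M\ge m/(8r)$. Moreover, $L\gamma^2\le1$ and $\gamma\ge C^{-1}\chi(n)$.

Take all $2L\nu$ cells disjoint. In a cell of type $(j,\omega)$, let $v=\omega{\bf e}_j$. Let $y$ be Bernoulli with mean $1/2$ under the reference law and $1/2+\gamma$ under the marked law. Such a group has risk $1/2+\omega\theta_j/4$, plus $\gamma/2$ if it is marked. In the groups outside the cells let $v=0$ and $y=0$, so that their risk is $1/4$.

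The point $-\gamma\sum_{j\le L}\omega_j{\bf e}_j$ lies in the unit ball, and all its risks are at most $1/2+\gamma/4$.

Now take any $\theta$ and put $\xi_j=I\{\theta_j<0\}$. In block $j$, the $\nu$ marked groups have risk $1/2+\omega_j\theta_j/4+\gamma/2$. The $\nu M$ groups in the cells of type $(j,-\omega_j)$ have risk $1/2-\omega_j\theta_j/4$. The larger of these two values is at least $1/2+\gamma/4$. If $\Delta_j=1$, then $\omega_j\theta_j\ge0$, and the first value is at least $1/2+\gamma/2$. Hence block $j$ contains $\nu$ groups with risk at least $1/2+\gamma(1+\Delta_j)/4$, and
$$
T_r(R(\theta))\ge T_{L\nu}(R(\theta))\ge\frac12+\frac\gamma4+\frac\gamma4\bar\Delta.
$$
With $\kappa=6\gamma^2$ we have $n\kappa\le6\cdot2^{-14}Lm/r\le LM/256$. Lemma \ref{lem:hidden} therefore gives $\cE_{cvx}(n)\ge\gamma/16\ge C^{-1}\chi(n)$. \qed

\begin{thebibliography}{99}

\bibitem[Auer et~al.(2002)]{auer2002}
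P.~Auer, N.~Cesa-Bianchi, Y.~Freund and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
\emph{SIAM Journal on Computing}, 32:48--77, 2002.

\bibitem[Awasthi et~al.(2023)]{awasthi2023}
P.~Awasthi, N.~Haghtalab and E.~Zhao.
Open problem: The sample complexity of multi-distribution learning for VC classes.
In \emph{Conference on Learning Theory}, pages 5943--5949, 2023.

\bibitem[Blum et~al.(2017)]{blum2017}
A.~Blum, N.~Haghtalab, A.~D. Procaccia and M.~Qiao.
Collaborative PAC learning.
In \emph{Advances in Neural Information Processing Systems}, 2017.

\bibitem[Blum and Hardt(2015)]{blum2015}
A.~Blum and M.~Hardt.
The Ladder: A reliable leaderboard for machine learning competitions.
In \emph{International Conference on Machine Learning}, 2015.

\bibitem[Bogdan et~al.(2015)]{bogdan2015}
M.~Bogdan, E.~van~den Berg, C.~Sabatti, W.~Su and E.~J. Cand\`es.
SLOPE: Adaptive variable selection via convex optimization.
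\emph{The Annals of Applied Statistics}, 9:1103--1140, 2015.

\bibitem[Boucheron et~al.(2005)]{boucheron2005}
S.~Boucheron, O.~Bousquet and G.~Lugosi.
Theory of classification: A survey of some recent advances.
\emph{ESAIM: Probability and Statistics}, 9:323--375, 2005.

\bibitem[Duchi and Namkoong(2021)]{duchi2021}
J.~C. Duchi and H.~Namkoong.
Learning models with uniform performance via distributionally robust optimization.
\emph{The Annals of Statistics}, 49:1378--1406, 2021.

\bibitem[Dwork et~al.(2015)]{dwork2015}
C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold and A.~Roth.
Generalization in adaptive data analysis and holdout reuse.
In \emph{Advances in Neural Information Processing Systems}, 2015.

\bibitem[Giles(2008)]{giles2008}
M.~B. Giles.
Multilevel Monte Carlo path simulation.
\emph{Operations Research}, 56:607--617, 2008.

\bibitem[Giles(2023)]{giles2023}
M.~B. Giles.
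MLMC techniques for discontinuous functions.
arXiv:2301.02882, 2023.

\bibitem[Giles and Haji-Ali(2019)]{giles2019}
M.~B. Giles and A.-L. Haji-Ali.
Multilevel nested simulation for efficient risk estimation.
\emph{SIAM/ASA Journal on Uncertainty Quantification}, 7:497--525, 2019.

\bibitem[Haghtalab et~al.(2022)]{haghtalab2022}
N.~Haghtalab, M.~I. Jordan and E.~Zhao.
On-demand sampling: Learning optimally from multiple distributions.
In \emph{Advances in Neural Information Processing Systems}, 2022.

\bibitem[Haghtalab et~al.(2025)]{haghtalab2025}
N.~Haghtalab, O.~Montasser and M.~Qiao.
Sample-adaptivity tradeoff in on-demand sampling.
arXiv:2511.15507, 2025.

\bibitem[Hanashiro et~al.(2026)]{hanashiro2026}
R.~Hanashiro, A.~Shetty and P.~Jaillet.
Is multi-distribution learning as easy as PAC learning: Sharp rates with bounded label noise.
arXiv:2602.21039, 2026.

\bibitem[Hu et~al.(2020)]{hu2020}
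Y.~Hu, X.~Chen and N.~He.
Sample complexity of sample average approximation for conditional stochastic optimization.
\emph{SIAM Journal on Optimization}, 30:2103--2133, 2020.

\bibitem[Kusuoka(2001)]{kusuoka2001}
S.~Kusuoka.
On law invariant coherent risk measures.
\emph{Advances in Mathematical Economics}, 3:83--95, 2001.

\bibitem[Levy et~al.(2020)]{levy2020}
D.~Levy, Y.~Carmon, J.~C. Duchi and A.~Sidford.
Large-scale methods for distributionally robust optimization.
In \emph{Advances in Neural Information Processing Systems}, 2020.

\bibitem[Liang et~al.(2026)]{liang2026}
G.~Liang, S.~Lin, Z.-J.~M. Shen and K.~Zhang.
Efficient nested simulation for estimating the conditional value-at-risk of a conditional expectation.
arXiv:2612.06986, 2026.

\bibitem[Mohri et~al.(2019)]{mohri2019}
M.~Mohri, G.~Sivek and A.~T. Suresh.
Agnostic federated learning.
In \emph{International Conference on Machine Learning}, 2019.

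\bibitem[Nemirovski et~al.(2009)]{nemirovski2009}
A.~Nemirovski, A.~Juditsky, G.~Lan and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM Journal on Optimization}, 19:1574--1609, 2009.

\bibitem[Nguyen et~al.(2024)]{nguyen2024}
Q.~Nguyen, N.~A. Mehta and C.~Guzm\'an.
Beyond minimax rates in group distributionally robust optimization via a novel notion of sparsity.
arXiv:2410.00690, 2024.

\bibitem[Peng(2024)]{peng2024}
B.~Peng.
The sample complexity of multi-distribution learning.
In \emph{Conference on Learning Theory}, pages 4185--4204, 2024.

\bibitem[Rockafellar and Uryasev(2000)]{rockafellar2000}
R.~T. Rockafellar and S.~Uryasev.
Optimization of conditional value-at-risk.
\emph{Journal of Risk}, 2:21--41, 2000.

\bibitem[Sagawa et~al.(2020)]{sagawa2020}
S.~Sagawa, P.~W. Koh, T.~B. Hashimoto and P.~Liang.
Distributionally robust neural networks.
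In \emph{International Conference on Learning Representations}, 2020.

\bibitem[Sinha and Chakrabarty(2024)]{sinha2024}
D.~Sinha and S.~P. Chakrabarty.
Multilevel Monte Carlo in sample average approximation: Convergence, complexity and application.
arXiv:2407.18504, 2024.

\bibitem[Soma et~al.(2022)]{soma2022}
T.~Soma, K.~Gatmiry, S.~Gupta and S.~Jegelka.
Near-optimal algorithms for group distributionally robust optimization and beyond.
arXiv:2212.13669, 2022.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov.
\emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\bibitem[Wang and Yang(2023)]{wang2023}
B.~Wang and T.~Yang.
A near-optimal single-loop stochastic algorithm for convex finite-sum coupled compositional optimization.
arXiv:2312.02277, 2023.

\bibitem[Williamson and Menon(2019)]{williamson2019}
R.~C. Williamson and A.~K. Menon.
Fairness risk measures.
In \emph{International Conference on Machine Learning}, 2019.

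\bibitem[L.~Zhang et~al.(2023)]{lzhang2023}
L.~Zhang, H.~Bai, P.~Zhao, T.~Yang and Z.-H. Zhou.
Stochastic approximation approaches to group distributionally robust optimization and beyond.
arXiv:2302.09267, 2023 (extended version, 2024).

\bibitem[Z.~Zhang et~al.(2024)]{zzhang2024}
Z.~Zhang, W.~Zhan, Y.~Chen, S.~S. Du and J.~D. Lee.
Optimal multi-distribution learning.
In \emph{Conference on Learning Theory}, 2024. arXiv:2312.05134.

\end{thebibliography}

\end{document}
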